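\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathbf e}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\rV}{\mathrm V}
\newcommand{\sT}{\mathsf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title[The tRS spectrum of vertex functions]{The tRS spectrum of vertex functions for arbitrary Nakajima varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
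We find all polynomials in the quantum trigonometric Ruijsenaars-Schneider (tRS) Hamiltonians which annihilate the normalized K-theoretic vertex function of a Nakajima variety, for any quiver, framing and generic stability condition. They form the prime ideal of an explicit translated subtorus, a multiplicative version of the image of the moment map. For cotangent bundles of partial flag varieties the subtorus is a point, and we recover the theorem of Koroteev and Zeitlin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Givental and Lee \cite{GL} connected quantum K-theory with many-body systems by relating the $J$-function of the complete flag variety to the relativistic Toda chain. For Nakajima quiver varieties the role of the $J$-function is played by Okounkov's vertex functions, which count quasimaps \cite{CKM,Ok}. With suitable descendant insertions they solve the quantum Knizhnik-Zamolodchikov equations \cite{AO}.

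Koroteev and Zeitlin \cite[Theorems 4.8, 4.9]{KZ} found scalar equations for the vertex function without insertions. They showed that for the cotangent bundle of a partial flag variety it is, after normalization, a joint eigenfunction of the trigonometric Ruijsenaars-Schneider (tRS) Hamiltonians in the framing parameters. Following \cite{GK}, they expected type A quivers with general framing to give restrictions of the tRS system.

These equations have since become a basic tool in 3d mirror symmetry \cite{Ko,D1}. Dinkins \cite{D2} obtained the vertex functions of all type A quiver varieties by specializing those of flag varieties, and Botta and Dinkins \cite{BD} proved mirror symmetry for bow varieties of finite type A by reduction to flags. In these reductions the tRS operators act on the flag variety side, before the specialization. In type D, Dinkins and Jang \cite{DJ} computed the vertex functions for minuscule framings. As far as we know, the tRS equations which the vertex function of a general Nakajima variety satisfies in its own framing parameters have not been determined.

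In this paper we determine them for every quiver, with loops and multiple arrows allowed. Let $X$ have dimension vector $\alpha=(\mathbf v,\mathbf w)$. A general point of the affine deformation of $X$ is a direct sum of simple representations, of dimensions $\alpha_1,\dots,\alpha_s$. This divides the $N=|\mathbf w|$ particles into groups $\cI_1,\dots,\cI_s$. Write polynomials in the tRS Hamiltonians as symmetric functions $P$ of the spectral variables $y_1,\dots,y_N$. Our main result, Theorem \ref{main}, says that \emph{$P$ annihilates the normalized vertex function if and only if it vanishes on}
$$
\Sigma=\Big\{y\ :\ \prod_{k\in\cI_b}y_k=z^{-\alpha_b}\,t^{\rho_b},\quad b=1,\dots,s\Big\}.
$$
Here $z$ are the K\"ahler parameters, $t=q/\hbar$, and the $\rho_b\in\frac12\Z$ are explicit. The same holds for the restriction to each torus fixed point. Partial flag varieties have $s=N$, which gives the theorem of \cite{KZ}. We also obtain its converse: the vertex function is a joint eigenfunction exactly when the affine deformation of $X$ is a semisimple coadjoint orbit, up to a factor on which the framing group acts trivially.

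The paper is organized as follows. Section \ref{S2} introduces the decomposition of $\alpha$ and computes it, using the local quivers of Le Bruyn and Procesi \cite{LP} and Kac's reduction to the fundamental region \cite{Kac}. Section \ref{S3} gives the localization formula for vertex functions in a form which does not need isolated fixed points.

In Section \ref{S4} we follow the vertex function through Kac's reduction and prove the main theorem. The kernel identities and the summation by parts are those used in \cite{KZ}. Reflections are handled by the Kajihara-Noumi transformation \cite{KN}, whose wall-crossing interpretation is given in \cite{OS}. That there are no further equations follows from a degeneration and a theorem of Knop and Panyushev \cite{Kn,Pa}.

Section \ref{S5} compares $\Sigma$ with the image of the moment map and works out examples.

\section{Nakajima varieties and generic decompositions}\label{S2}

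\subsection{Notation}
Take a finite quiver whose vertices are divided into gauge vertices $I$ and framing vertices $J$. For $\alpha=(\mathbf v,\mathbf w)\in\Z_{\ge0}^I\times\Z_{\ge0}^J$ put $V_l=\C^{\alpha_l}$, $G=\prod_{i\in I}GL(V_i)$, $G_W=\prod_{j\in J}GL(V_j)$ and
$$
M=\bigoplus_{h:\,l\to l'}m_h\Hom(V_l,V_{l'}),\qquad R=M\oplus\hbar M^*.
$$
Here $m_h$ and $\hbar$ are coordinates on a torus $\sT'$. Reversing an arrow $h$ and replacing $m_h$ by $\hbar/m_h$ changes nothing, so we orient arrows as convenient. Let $\mu=(\mu_i)_{i\in I}:R\to\hbar\g$ be the moment map of $G$.

Fix $\theta\in\mathbb R^I$ with coordinates linearly independent over $\mathbb Q$, and extend it by zero on $J$. Every chamber of generic stability conditions contains such a $\theta$. A point of $R$ is stable if its subrepresentations $S$ satisfy
\begin{equation}\label{stab}
\theta\cdot\dim S\ge0\ \text{ when } S_J=0,\qquad \theta\cdot(\dim S-\alpha)\ge0\ \text{ when } S_J=V_J .
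\end{equation}
Let
$$
\iota:\ X=X(\alpha)=\mu^{-1}(0)^{st}/G\ \hookrightarrow\ Y=R^{st}/G .
$$
We always assume $X\ne\emptyset$. In the usual setting each framing vertex is a leaf attached to its own gauge vertex, and $G_W$ is the full framing group. In general $X$ is a Nakajima variety times a vector space. This freedom also covers Levi and diagonal subgroups of the framing group.

Let $A\subset G_W$ be the diagonal torus, with coordinates $a_1,\dots,a_N$, and call the vertex $j(k)$ of $a_k$ its color. The torus $\sT=A\times\sT'$ acts on $Y$ with projective fixed locus. On $\Z^{I\sqcup J}$, with basis $\e_l$, we use the symmetric form
\begin{equation}\label{form}
\la\alpha,\gamma\ra=2\sum_{i\in I}\alpha_i\gamma_i+\sum_{j\in J}\alpha_j\gamma_j-\sum_{h:\,l\to l'}(\alpha_l\gamma_{l'}+\alpha_{l'}\gamma_l).
\end{equation}
Note that the framing vertices enter with coefficient $1$.

An $A$-fixed point is the direct sum of its $A$-weight spaces. By \eqref{stab} it has no summand without framing, and its summands are stable. Each component of $X^{\sT}$ therefore gives a decomposition
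\begin{equation}\label{beta}
\alpha=\beta_1+\dots+\beta_N,\qquad X(\beta_k)\neq\emptyset,
\end{equation}
where $\beta_k$ is the dimension of the summand of weight $a_k$. Its framing part is $\e_{j(k)}$.

\subsection{The generic decomposition}
By a \emph{module} we mean a representation of the doubled quiver with $\mu_i=\theta_i$ for all $i\in I$. Nothing is imposed at $J$. Modules of dimension $\alpha$ form a smooth affine variety $L(\alpha)$ with a free action of $G$. The affine deformation $X^{\rm aff}=L(\alpha)/G$ is diffeomorphic to $X$ and connected \cite{Na,CB}.

Call a dimension vector \emph{simple} if some simple module has this dimension, and \emph{rigid} if in addition its square for \eqref{form} is $1$. Taking traces shows that a nonzero module has nonzero framing. Hence all $\beta_k$ in \eqref{beta} are simple.

\begin{lemma}\label{gen}
Up to order there is a unique decomposition $\alpha=\alpha_1+\dots+\alpha_s$ into simple vectors with $\la\alpha_b,\alpha_c\ra\ge0$ for $b\ne c$. These pairings vanish unless $\alpha_b=\alpha_c$ is rigid. A general module of dimension $\alpha$ is a direct sum of simple modules of dimensions $\alpha_b$, and its automorphism group has rank $s$.
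\end{lemma}

\begin{proof}
Closed orbits of $G\times G_W$ on $L(\alpha)$ correspond to semisimple modules $x=\bigoplus x_b^{\oplus d_b}$, where the $x_b$ are distinct simples of dimensions $\gamma_b$. The stabilizer of $x$ is $H=\prod GL(d_b)$. As an $H$-module, the normal space to the orbit is $R-2\g-\g_W+\mathfrak h$, that is,
\begin{equation}\label{slice}
\mathcal N_x=\bigoplus_{b,c}\Hom(\C^{d_b},\C^{d_c})^{\oplus(\delta_{bc}-\la\gamma_b,\gamma_c\ra)} .
\end{equation}
For simple $x$ this shows that a rigid dimension vector carries one simple module, and any other simple vector carries infinitely many.

Given a decomposition as in the statement, choose simples of dimensions $\alpha_b$ which are isomorphic only when this is forced by rigidity. Let $x$ be their sum. The multiplicities in \eqref{slice} are nonnegative, so the stated pairings vanish and $H$ acts trivially on $\mathcal N_x$. By Luna's slice theorem \cite{Lu}, all nearby modules are semisimple of the same type. Since $L(\alpha)$ is irreducible, this proves everything except existence.

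For existence take a semisimple $x$ with $\dim H$ minimal. The module \eqref{slice} has an invariant nondegenerate quadratic form. If $H$ acted nontrivially, $\mathcal N_x$ would therefore contain a closed orbit with smaller stabilizer, and so would $L(\alpha)$ by the slice theorem. Thus $H$ acts trivially, and the summands of $x$ give the decomposition.
\end{proof}

We call this the \emph{generic decomposition} of $\alpha$. If the support of $\alpha$ is disconnected, it is the union of the decompositions of the components. The next three lemmas compute it in all other cases.

\subsection{Reduction of the dimension vector}
Let $i\in I$ have no loops. The reflection at $i$ is
\begin{equation}\label{refl}
\gamma'=\gamma-\la\gamma,\e_i\ra\e_i,\qquad \theta'_l=\theta_l-\la\e_l,\e_i\ra\theta_i\quad(l\in I).
\end{equation}
Primes also mark the varieties attached to $(\alpha',\theta')$. We need the reflection functors of \cite{CBH,Maf} on the smooth intermediate variety $Z=\{\mu_i=0\}\subset Y$.

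\begin{lemma}\label{reflgeom}
There is a $\sT$-equivariant isomorphism $Z\cong Z'$ which restricts to $X\cong X'$. The generic decomposition of $\alpha'$ is $\sum\alpha_b'$.
\end{lemma}

\begin{proof}
By symmetry assume $\theta_i>0$. Orient all arrows at $i$ inwards and put $U=\bigoplus_{h:\,l\to i}m_h^{-1}V_l$. The maps at $i$ are $B:U\to V_i$ and $B^*:V_i\to\hbar U$, and $\mu_i=BB^*$. Stability makes $B$ surjective on $Y$ and $B'^*$ injective on $Y'$. Put $V_i'=\hbar\ker B$ and $B'=B^*B$, and let $B'^*$ be the inclusion. This identifies the two presentations of the cotangent bundle of a Grassmannian of $U$, with
\begin{equation}\label{taut}
0\to\hbar^{-1}V_i'\to U\to V_i\to0 ,
\end{equation}
and it preserves the other moment maps.

To compare stability, fix subspaces $S_l$ for $l\ne i$, preserved by the other arrows, and let $S_U\subset U$ be the subspace they define. On either side they extend to a subrepresentation exactly when $B^*BS_U\subset S_U$. The extensions which minimize the left sides of \eqref{stab} are $S_i=BS_U$ and $S_i'=S_U\cap\ker B$. Their dimension vectors are related by \eqref{refl}, so the two minima agree.

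For modules the formulas $V_i'=\ker B$, $B'=B^*B-\theta_i$ give an equivalence of categories, as in \cite[Theorem 5.1]{CBH}. Since the reflection preserves \eqref{form}, the last claim follows from Lemma \ref{gen}.
\end{proof}

\begin{lemma}\label{stringgeom}
Let $j\in J$ and $d=\la\alpha,\e_j\ra>0$. Then $\e_j$ occurs in every decomposition \eqref{beta}. The generic decomposition of $\alpha$ is that of $\alpha-\e_j$ together with $\e_j$. It contains $\e_j$ exactly $d$ times, and its other terms are orthogonal to $\e_j$.
\end{lemma}

\begin{proof}
A simple vector $\gamma\neq\e_j$ has $\la\gamma,\e_j\ra\le0$, since otherwise the arrows leaving $j$ have a common kernel. This proves the first claim, and hence $X(\alpha-\e_j)\ne\emptyset$. Consider the generic decomposition of $\alpha-\e_j$. If it contains $\e_j$, its other terms are orthogonal to $\e_j$ by Lemma \ref{gen}. If it does not, their pairings with $\e_j$ are nonpositive with sum $d-1\ge0$, so they again vanish. Now use uniqueness.
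\end{proof}

\begin{lemma}\label{terminal}
Suppose $\alpha\neq0$ has connected support and $\la\alpha,\e_l\ra\le0$ for all $l$. Then either $s=1$, or the generic decomposition is $\delta+\dots+\delta$, where $\delta$ is one of
$$
{\rm(A)}\quad \boxed{1}-1-\cdots-1-\boxed{1}\ ,\qquad\qquad
{\rm(D)}\quad \boxed{2}-2-\cdots-2<\begin{matrix}1\\1\end{matrix}\ .
$$
Boxes denote framing vertices. The horizontal chain has $\ell\ge0$ gauge vertices.
\end{lemma}

\begin{proof}
Let $s>1$ and put $b_l=(\alpha_1)_l/\alpha_l$ on the support. Kac's identity reads
$$
\la\alpha_1,\alpha-\alpha_1\ra=\sum_l\la\alpha,\e_l\ra\,\alpha_lb_l(1-b_l)+\frac12\sum_{l\ne l'}\la\e_l,\e_{l'}\ra\,\alpha_l\alpha_{l'}(b_l-b_{l'})^2 .
$$
The left side is nonnegative and all terms on the right are nonpositive. So $\alpha_1$ is proportional to $\alpha$, and $\la\alpha,\e_l\ra=0$ on the support. Thus the dimensions of the neighbors of $l$, counted once for each end of an edge, add up to $\alpha_l$ if $l\in J$ and to $2\alpha_l$ if $l\in I$.

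Walk away from a framing vertex of dimension $w$. At each step the unused edges lead to total dimension $w$. A single unused edge leads either to a gauge vertex, where we continue, or to a framing vertex with no other edges, which gives (A). If there are several, their ends have dimension less than $w$. They are then gauge vertices of dimension at least $w/2$, each joined by one edge. Hence there are two of them, both leaves, which gives (D).

So $\alpha$ is a multiple of $\delta$. For the first framing vertex $j$, the vector $\delta-\e_j$ is obtained from a framing basis vector by reflections, so $L(\delta)\ne\emptyset$. The terms of the generic decomposition of $\delta$ are proportional to $\delta$, so $\delta$ is simple. Since $\la\delta,\delta\ra=0$, Lemma \ref{gen} applies.
\end{proof}

A reflection with $\la\alpha,\e_i\ra>0$ decreases $\sum\alpha_l$, and so does Lemma \ref{stringgeom}. The three lemmas thus give an algorithm for the generic decomposition, whose output does not depend on $\theta$.

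\section{Vertex Functions}\label{S3}

\subsection{Localization formula}
Put $t=q/\hbar$ and $\K=\C(q^{1/2},\hbar^{1/2},m_h)$. Let $\Lambda$ be the field of series $\sum_{\mathbf d\in\Z^I}c_{\mathbf d}z^{\mathbf d}$ over $\K$ which have finitely many terms with $\theta\cdot\mathbf d$ below any bound. We write $\mathcal K(X)=K(X^{\sT})\otimes\K(a)$ for localized equivariant topological K-theory, and $\widehat{\mathcal K}(X)$ for the analogous series with coefficients in $\mathcal K(X)$. Define
$$
\eta(\chi)=\frac{t^{1/2}\chi-t^{-1/2}}{\chi-1},\qquad [\chi]_0=1,\qquad [\chi]_{d+1}=\frac{[\chi]_d}{\eta(q^d\chi)}\quad(d\in\Z).
$$
Thus $[\chi]_d=t^{d/2}(\chi;q)_d/(t\chi;q)_d$, and
\begin{equation}\label{sym}
\eta(\chi)\,\eta(1/t\chi)=1,\qquad[\chi]_d=[\hbar/\chi]_{-d}.
\end{equation}

Let $x$ denote the Chern roots of the $V_i$, $i\in I$. For cocharacters $n\in\Z^{|\mathbf v|}$ and $\sigma\in\Z^N$, let $|n|\in\Z^I$ and $|\sigma|\in\Z^J$ be the sums of coordinates at each vertex. The shift $(x,a)\mapsto(q^nx,q^\sigma a)$ multiplies a weight $\chi$ by $q^{\deg\chi}$. Set
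$$
\Phi(n,\sigma)=\prod_{\chi\in M}[\chi]_{\deg\chi}\Big/\prod_{\chi\in\g}[\chi]_{\deg\chi},\qquad E=\prod_{\chi\in\hbar\g}(1-\chi^{-1}).
$$
By \eqref{sym}, $\Phi$ does not depend on the orientation. It is a cocycle for the shifts.

Let $\mathscr R$ be obtained from $\K[x^{\pm1},a^{\pm1}]$ by inverting all $1-q^d\chi$, where $d\ne0$ and $\chi$ is a monomial in $x,a,\hbar,m_h$. Its Weyl invariant elements define classes in $\mathcal K(Y)$. Up to a unit of $\mathscr R$,
\begin{equation}\label{euler}
E\,\Phi(n,\sigma)\ \sim\ \prod_{\substack{\chi\in R\\ \deg\chi>0}}(1-\chi)\prod_{\substack{\chi\in\hbar\g\\ \deg\chi\le0}}(1-\chi)\Big/\prod_{\substack{\chi\in\g\\ \deg\chi>0}}(1-\chi).
\end{equation}
Let $R_{\le c}\subset R$ be the part of degree at most $c$ for $(n,0)$, and let $\mathsf D(x)$ be the product of the Vandermonde determinants. We call a Weyl equivariant family $h(n)$ \emph{tame} if, for some fixed $c\ge0$, every $\mathsf D(x)h(n)$ lies in $\K(a)\mathscr R$ and is divisible there by $\prod_{\chi\in R/R_{\le c}}(1-\chi)$. By \eqref{euler}, $E\Phi(n,\sigma)$ is tame for each $\sigma$.

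\begin{lemma}\label{tame}
The sum of a tame family over a Weyl orbit defines a class in $\mathcal K(Y)$, and $\sum_nz^{-|n|}h(n)$ converges in $\widehat{\mathcal K}(Y)$. The same holds if $h$ depends equivariantly on a further index from a finite set.
\end{lemma}

\begin{proof}
Let $B_G\subset G$ be a Borel subgroup which contains the roots of negative degree. An orbit sum is the pushforward from the flag bundle $R^{st}/B_G$ of a multiple of the Euler class of $R/R_{\le c}$. This bundle has a tautological section, so the sum vanishes unless $R_{\le c}$ contains a stable point.

Grade $V=\bigoplus V_l$ by $(n,0)$. At such a point $V_{\le d}$ is a subrepresentation for all but $c\dim V$ values of $d$. We have
$$
-\theta\cdot|n|=\sum_{d<0}\theta\cdot\dim V_{\le d}+\sum_{d\ge0}\theta\cdot(\dim V_{\le d}-\alpha).
$$
By \eqref{stab}, all but boundedly many of the nonzero terms exceed a fixed positive number. Hence $-\theta\cdot|n|\ge c_1\max_r|n_r|-c_2$ with $c_1>0$. If $c=0$, we can take $c_2=0$.
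\end{proof}

Let $\cV\in\widehat{\mathcal K}(X)$ be the bare vertex function without descendants \cite[Section 7.2]{Ok}. It is the generating series of the pushforwards of $\widehat{\mathcal O}_{\rm vir}$ from the spaces of quasimaps which are nonsingular at $\infty$. We absorb into $z$ the sign and the power of $q^{1/2}$ given by the degree of the polarization $T^{1/2}=M-\g$.

\begin{proposition}\label{loc}
The map $\iota_*:\mathcal K(X)\to\mathcal K(Y)$ is injective, and
$$
\iota_*\cV=\sum_nz^{-|n|}E\,\Phi(n,0).
$$
\end{proposition}

\begin{proof}
Tautological classes span $\mathcal K(X)$ \cite{MN}, and the Euler pairing on $\mathcal K(X)$ is nondegenerate. Injectivity follows from the projection formula.

The formula is the usual $\C^\times_q$-localization \cite{Ok,AO}. Consider the fixed quasimaps whose bundles split with degrees $-n$, and let $P$ be the parabolic subgroup with Lie algebra $\g_{\le0}$. With their obstruction theory, these quasimaps form the zero locus of the section $\mu$ of $\hbar\g_{\le0}$ on $R_{\le0}^{st}/P$. This space is cut out of the partial flag bundle $R^{st}/P\to Y$ by a regular section of $R/R_{\le0}$. Pushing forward gives the Weyl symmetrization of the three products in \eqref{euler}. The virtual normal bundle and the twist supply the remaining factors, so that a weight $\chi$ of $T^{1/2}$ with quasimap degree $d$ contributes $(-1)^d[\chi]_{-d}$ in total. This is the factor $\{\chi\}_d$ of \cite[Theorem 3.1]{KZ}.
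\end{proof}

\subsection{Normalization}
Choose extra parameters $z_j\in\Lambda^\times$ for $j\in J$. They only rescale the shift operators, and one may take $z_j=1$. On a component $F$ of $X^{\sT}$, the torus $A$ acts on the tautological bundles through a homomorphism $\phi:A\to G$. Let $p^\sigma=\prod p_k^{\sigma_k}$ be the shift $a\mapsto q^\sigma a$. The \emph{normalized vertex function} $\rV$ has components $\rV_F=\Theta_F\cV|_F$, where the symbol $\Theta_F$ obeys
$$
p^\sigma\Theta_F=z^{-\sum\sigma_k\beta_k}\,\Phi(\phi\sigma,\sigma)\,\Theta_F .
$$
With $\varphi(\chi)=\prod_{d\ge0}(1-q^d\chi)$, this rule is realized by
$$
\Theta_F=\prod_ka_k^{-\log z^{\beta_k}/\log q}\ \prod_\chi\chi^{\log t/2\log q}\,\frac{\varphi(t\chi)}{\varphi(\chi)},
$$
where $\chi$ runs over the Chern roots of the $A$-moving part of $T^{1/2}|_F$. For flag varieties this is the normalization of \cite{KZ}, up to a rescaling of $z$ and a factor independent of $a$.

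\begin{proposition}\label{shift}
For all $\sigma$ we have
\begin{equation}\label{shiftf}
\iota_*\big(\Theta^{-1}p^\sigma\rV\big)=z^{-|\sigma|}\sum_nz^{-|n|}E\,\Phi(n,\sigma).
\end{equation}
For any numbering of the $a_k$, the coefficients of $\cV|_F$ are power series in the ratios $a_{k+1}/a_k$.
\end{proposition}

\begin{proof}
Let $\jmath$ be the pushforward along $X^A\subset Y^A$. On $Y^A$ write $E=E_0E_1$, where $E_0$ collects the $A$-fixed weights. Then $\iota_*=E_1\jmath$, so $\jmath$ is injective and
\begin{equation}\label{jV}
\jmath(\cV)=\sum_nz^{-|n|}E_0\,\Phi(n,0).
\end{equation}
On a component of $Y^A$ this sum may be split into orbits of the Weyl group of the centralizer of $\phi$. These are pushforwards from $A$-fixed components of the flag bundle, so the proof of Lemma \ref{tame} applies to them. Neither $\jmath$ nor $E_0$ involves $a$, and $p^\sigma$ shifts $(x,a)$ by $(\phi\sigma,\sigma)$. The cocycle property and the substitution $n\mapsto n-\phi\sigma$ now give \eqref{shiftf}.

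Each $A$-moving factor $[\chi]_d^{\pm1}$ in \eqref{jV} is a power series in the stated ratios. Since $\jmath$ is injective and defined over $\K$, the last claim follows.
\end{proof}

\section{Trigonometric RS Difference Operators}\label{S4}

For $j\in J$ the tRS Hamiltonians are
$$
T_{j,r}=\sum_{|\cI|=r}C_\cI\prod_{k\in\cI}p_k,\qquad C_\cI=\prod_{k\in\cI,\ l\notin\cI}\eta(a_k/a_l),\qquad 0\le r\le\mathbf w_j,
$$
where all indices have color $j$. They commute \cite[VI.3, VI.4]{Mac}. We shall also use
$$
T_j^+=T_{j,1},\qquad T_j^-=T_{j,\mathbf w_j-1}T_{j,\mathbf w_j}^{-1},
$$
so that $T_j^\pm=\sum_kC_k^\pm p_k^{\pm1}$ with $C_k^\pm=\prod_{l\ne k}\eta\big((a_k/a_l)^{\pm1}\big)$. Let $S_{\mathbf w}$ be the group of permutations which preserve colors, and put
$$
\mathcal A=\Lambda[y_1^{\pm1},\dots,y_N^{\pm1}]^{S_{\mathbf w}}.
$$
This algebra acts by sending the $r$-th elementary symmetric polynomial in the variables of color $j$ to $T_{j,r}$. We want to find the annihilator of $\rV_F$ in $\mathcal A$. From now on $F$ is either a component of $X^{\sT}$ or a single point of $X^{\sT}$.

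\subsection{Expansion in eigenfunctions}
Number the $a_k$ so that equal vectors $\beta_k$ are consecutive. Let $Q_+$ be the set of exponents of monomials in the $a_{k+1}/a_k$. The part of $TX|_F$ of weight $a_l/a_k$, $k\neq l$, has rank
$$
r_{kl}=\delta_{j(k)j(l)}-\la\beta_k,\beta_l\ra .
$$
Let $\Gamma_F=\prod\varphi(t\chi)/\varphi(\chi)$, the product being over the Chern roots of these parts with $k<l$. By \eqref{sym}, $p_k$ multiplies $\Theta_F/\Gamma_F$ by $z^{-\beta_k}t^{\frac12\sum_l\sgn(k-l)r_{kl}}$. So we can represent $\rV_F$ faithfully by the power series
$$
\widetilde\rV_F=\Gamma_F\,\cV|_F\in K(F)\otimes\Lambda[[Q_+]].
$$
In this representation the Hamiltonians become
\begin{equation}\label{Ttilde}
\widetilde T_{j,r}=\sum_{|\cI|=r}\overline C_\cI\prod_{k\in\cI}y_k^0p_k,\qquad y_k^0=z^{-\beta_k}\,t^{\frac12\sum_l\sgn(l-k)\la\beta_k,\beta_l\ra},
\end{equation}
where $\overline C_\cI$ is the expansion of $C_\cI$ divided by its constant term. We expand $\widetilde\rV_F$ in the asymptotically free eigenfunctions, which are studied for instance in \cite{NS}.

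\begin{lemma}\label{expand}
For each $\nu\in Q_+$ there is a unique series $\psi_\nu=a^\nu(1+\cdots)$ with $P\psi_\nu=P(y^0q^\nu)\psi_\nu$ for all $P\in\mathcal A$. Write $\widetilde\rV_F=\sum c_\nu\psi_\nu$ with $c_\nu\in K(F)\otimes\Lambda$, and put
$$
\Sp(F)=\{y^0q^\nu: c_\nu\ne0\}.
$$
Then $P\rV_F=0$ if and only if $P$ vanishes on $\Sp(F)$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{nonres}
y_k^0/y_l^0\notin q^\Z\quad\text{for distinct $k,l$ of the same color.}
\end{equation}
If $\beta_k\ne\beta_l$, the ratio involves $z$. Otherwise it equals $t^{(l-k)\la\beta_k,\beta_k\ra}$, and $\la\beta_k,\beta_k\ra$ is odd by \eqref{form}. This proves the claim.

The operators \eqref{Ttilde} preserve each ideal $a^\nu\Lambda[[Q_+]]$, and $P$ is triangular with diagonal entries $P(y^0q^\nu)$. By \eqref{nonres} and linear independence of monomials, the diagonal entries of the $T_j^+$ determine $\nu$, and so do those of the $T_j^-$. The lemma follows by simultaneous diagonalization.
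\end{proof}

\subsection{Kernel identities}
In view of \eqref{shiftf}, we let the tRS operators in variables $u$ act on functions of a lattice point by $(T_r(u)f)(\sigma)=\sum_\cI C_\cI(q^\sigma u)f(\sigma+\epsilon_\cI)$. Here $\epsilon_\cI=\sum_{l\in\cI}\epsilon_l$ is a sum of basis vectors. For $x=(x_1,\dots,x_v)$ and $u=(u_1,\dots,u_w)$ put
$$
\Pi(n,\sigma)=\prod_{r,l}[x_r/u_l]_{n_r-\sigma_l},\qquad
\Delta(n)=\prod_{r,r'}\frac{1-x_r/\hbar x_{r'}}{[x_r/x_{r'}]_{n_r-n_{r'}}}.
$$
The summand $E\Phi$ has one factor $\Pi$ for each arrow and one factor $\Delta$ for each gauge vertex.

\begin{lemma}\label{kernel}
{\rm(a)} If $v=w$, then $T^\pm(u)\Pi=T^\mp(x)\Pi$.

{\rm(b)} If $v<w$, then $\sum_r(-t^{(v-w+1)/2})^r\,T_r(u)\Pi=0$.

{\rm(c)} We have $\Delta(n)C_r^+(q^nx)=\Delta(n+\epsilon_r)C_r^-(q^{n+\epsilon_r}x)$, and both sides lie in $\mathsf D(x)^{-1}\mathscr R$.
\end{lemma}

\begin{proof}
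The function $\Pi$ records the shifts of
$$
\prod_{r,l}(x_r/u_l)^{\log t/2\log q}\,\frac{\varphi(tx_r/u_l)}{\varphi(x_r/u_l)}.
$$
By Macdonald's Cauchy identity \cite[VI.4]{Mac}, this is the power prefactor times $\sum_\lambda P_\lambda(x)Q_\lambda(u^{-1})$, where $\lambda$ has at most $\min(v,w)$ parts. The term $\lambda$ is a tRS eigenfunction in $x$ and in $u$, with spectral variables
$$
q^{\lambda_r}t^{(v+w+1)/2-r}\qquad\text{and}\qquad q^{-\lambda_l}t^{l-(v+w+1)/2}
$$
respectively. If $v=w$ these are mutually inverse, which gives (a). If $v<w$ the last variable of the second list is always $t^{(w-v-1)/2}$, which gives (b).

The identity in (c) is the recursion defining $[\chi]_d$. A factor $x_r-x_{r'}$ occurs in the denominator of $C^+_r(q^nx)$ only if $n_r=n_{r'}$, and in that of $\Delta(n)$ only if $n_r\ne n_{r'}$.
\end{proof}

\subsection{Grassmannians}
Consider one arrow, with $m_h=1$, from a framing vertex of dimension $w$ to a gauge vertex of dimension $v$. Take $\theta>0$ and $z_j=1$, and write $u$ for $a$. The fixed points are $x=u_\cI$ with $|\cI|=v$, and \eqref{shiftf} gives
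$$
f(\sigma):=\Theta^{-1}p^\sigma\rV_\cI=\sum_nz^{-|n|}\Phi(n,\sigma)\big|_{x=u_\cI}.
$$
We index $n$ by $\cI$. Since $[1]_d=0$ for $d>0$, only terms with $n_r\le\sigma_r$ contribute. The following function is the $qq$-character of Nekrasov \cite{Ne} for this quiver. Put $\varrho=t^{1/2}-t^{-1/2}$.

\begin{lemma}\label{qq}
There is a series $\mathcal T(\xi)$ in $z$, whose coefficients are rational in $\xi$ with at most simple poles at $u_1,\dots,u_w$, such that
$$
\Res_{\xi=u_l}\mathcal T\,\frac{d\xi}{\xi}=\varrho z\,C_l^+f(\epsilon_l),\qquad \mathcal T(u_l/t)=f(-\epsilon_l).
$$
Its values at $\infty$ and $0$ are $(t^{\pm v/2}+zt^{\pm(w-v)/2})f(0)$, with upper and lower signs respectively.
\end{lemma}

\begin{proof}
Keep $x$ generic, and write $\tilde x=q^nx$ and $\Psi(n,\sigma)=z^{-|n|}\Phi(n,\sigma)$. Put
$$
\mathcal T_n(\xi)=\Psi(n,0)\Big(\prod_r\eta(\xi/\tilde x_r)+z\prod_l\eta(\xi/u_l)\prod_r\eta(\tilde x_r/q\xi)\Big).
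$$
The residues of $\varrho^{-1}\mathcal T_n\,d\xi/\xi$ at $\tilde x_r$, $\tilde x_r/q$ and $u_l$ are
$$
\Psi(n,0)\,C_r^+(q^nx),\qquad-\Psi(n-\epsilon_r,0)\,C_r^+(q^{n-\epsilon_r}x),\qquad z\,C_l^+(u)\,\Psi(n,\epsilon_l).
$$
For the second one we used Lemma \ref{kernel}(c). Also $\mathcal T_n(u_l/t)=\Psi(n,-\epsilon_l)$, by $\eta(1/t)=0$ and \eqref{sym}. Each term of the partial fraction expansion of $\mathcal T_n$ is regular at $x=u_\cI$. Specialize there and let $\mathcal T=\sum_n\mathcal T_n$. The terms of the first two kinds cancel in pairs, and the lemma follows.
\end{proof}

Let $f'$ denote the sum $\sum_n z'^{-|n|}\Phi'(n,\sigma)$ for the reflected quiver, with $z'=z^{-1}$, at the corresponding fixed point $x'=\hbar u_{\cI^c}$. Part (a) below is a form of the Kajihara-Noumi transformation \cite{KN}. Part (b) is an analogue of the vanishing integrals of Rains and Vazirani \cite{RV}.

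\begin{corollary}\label{gr}
{\rm(a)} There is $c(z)\in1+z\K[[z]]$, independent of $\cI$ and $\sigma$, with $f(\sigma)=c(z)\,z^{-|\sigma|}f'(\sigma)$.

{\rm(b)} Let $w=2v$, and let $f_\pm$ be the functions $f$ for any two fixed points and K\"ahler parameters $z_\pm$. Then $z_+z_-\,T^+(f_+f_-)=T^-(f_+f_-)$.
\end{corollary}

\begin{proof}
(a) The residue theorem for $\mathcal T\,d\xi/\xi$ shows that $\rV_\cI$ is an eigenfunction of $T^+$. The substitution $(x,u,n,\sigma)\mapsto(\hbar/x,1/u,-n,-\sigma)$ preserves $\Phi$ and exchanges the two stability conditions. So $\rV'_\cI$ is an eigenfunction of $T^-$. Take $z_j'=z$. Then the two presentations have the same $\Gamma_F$ and $y^0$. Both series have nonzero constant terms, so both are multiples of $\psi_0$. Permuting the $u_l$ shows that their ratio does not depend on $\cI$.

(b) Apply the residue theorem to $\mathcal T_+\mathcal T_-\prod_l\eta(\xi/u_l)^{-1}d\xi/\xi$. The function multiplying $d\xi/\xi$ equals $(1+z_+)(1+z_-)(f_+f_-)(0)$ at both $0$ and $\infty$. The residues at $u_l$ and $u_l/t$ are
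$$
\varrho\, z_+z_-C_l^+\,(f_+f_-)(\epsilon_l)\qquad\text{and}\qquad-\varrho\, C_l^-\,(f_+f_-)(-\epsilon_l).
$$
This proves the identity at $\sigma=0$. Applying $p^\sigma$ gives it everywhere.
\end{proof}

To use these identities inside a larger quiver we must substitute Chern roots for $u$. Let $\mathscr R_u$ be the ring $\mathscr R$ in the variables $u$ alone. Let $\mathcal G$ be the torus equivariant K-theory of the Grassmannian, with scalars extended to $\mathscr R_u$. It is free over $\mathscr R_u$. Restriction to fixed points is injective, and becomes bijective after inverting the $u_l-u_{l'}$.

\begin{lemma}\label{integral}
As $\cI$ varies, the coefficients of $f(\sigma)$ are the restrictions of elements of $\mathcal G$. Hence Corollary \ref{gr} holds in $\mathcal G$ and, after clearing denominators, in $\mathcal G\otimes_{\mathscr R_u}\mathcal G$.
\end{lemma}

\begin{proof}
The coefficients of $Ef(\sigma)$ lie in $\mathcal G$, so those of $f(\sigma)$ can only have poles along $u_r=\hbar u_l$. It suffices to exclude these poles at each fixed point. For $r,l\in\cI$ the relevant factor is $[u_r/u_l]_{n_r-\sigma_l}/[u_r/u_l]_{n_r-n_l}$. Its denominator vanishes at $u_r=\hbar u_l$ only if $n_r<n_l$. Then $n_r<\sigma_l$, so the numerator vanishes too.
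\end{proof}

\subsection{Reduction of vertex functions}
We now match Lemmas \ref{reflgeom}, \ref{stringgeom} and \ref{terminal} with statements about $\rV$.

\begin{proposition}\label{reflV}
In the setting of Lemma \ref{reflgeom}, put $z_l'=z_lz_i^{-\la\e_l,\e_i\ra}$ for all $l\in I\sqcup J$. Then $\rV$ and $\rV'$ differ by a factor in $\Lambda^\times$.
\end{proposition}

\begin{proof}
Assume $\theta_i>0$. Write $n=(n_i,\hat n)$ and $E\Phi=E_i\Phi_i\cdot\hat E\hat\Phi$, where $E_i\Phi_i$ collects the factors involving $V_i$. Let $u$ be the Chern roots of $U$, and let $\sigma(\hat n)$ be their shift under $\hat n$. The map $U\to V_i$ is surjective on all of $Y$, so the relations of $\mathcal G$ hold on $Y$. For a Weyl orbit $O$ of $\hat n$, Lemma \ref{integral} shows that
$$
g_O=\sum_{\hat n\in O}z^{-|\hat n|}\,\hat E\,\hat\Phi(\hat n)\,f(\sigma(\hat n))
$$
is a series of classes on $Y$. Summing over $n_i$ first gives $\iota_*\cV=\sum_OE_ig_O$. As $E_i$ is the class of $\mathcal O_Z$, every tautological class $\tau$ satisfies
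$$
\chi(X,\cV\tau)=\sum_O\chi(Z,g_O\tau).
$$
The same holds on the primed side. By \eqref{taut} the two sides have the same tautological classes on $Z=Z'$. Since $z^{-|\hat n|}z_i^{-|\sigma(\hat n)|}=z'^{-|\hat n|}$, Corollary \ref{gr}(a) gives $g_O=c(z_i)g_O'$ on $Z$. Hence $\cV=c(z_i)\cV'$. Finally, $\Theta_F$ depends only on $TX|_F$ and on $z^{\beta_k}=z'^{\beta_k'}$.
\end{proof}

\begin{proposition}\label{stringV}
In the setting of Lemma \ref{stringgeom}, number the $a_k$ so that $\beta_1=\e_j$. Let $F'$ be $F$ viewed in $X(\alpha-\e_j)$, with parameters $z_l'=z_lt^{\la\e_l,\e_j\ra/2}$. Then
$$
\Sp(F)=\{z_j^{-1}t^{(d-1)/2}\}\times\Sp(F').
$$
\end{proposition}

\begin{proof}
The vertex $j$ has no loops. Orient its arrows outwards. Together they contribute one kernel $\Pi$ with $w-v=d$, and $y_1^0=z_j^{-1}t^{(d-1)/2}$. By Lemma \ref{kernel}(b) and \eqref{shiftf}, the element $\prod_{j(k)=j}(1-y_k/y_1^0)$ annihilates $\rV$. So every point of $\Sp(F)$ has a coordinate of color $j$ equal to $y_1^0$. By \eqref{nonres} it is the first one. Thus $c_\nu\neq0$ implies $\nu_1=0$.

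Now set $a_2/a_1=0$ in all series. In \eqref{jV} the factors $[\chi]_{\deg\chi}$ which involve $a_1$ become $t^{\deg\chi/2}$, and this replaces $z$ by $z'$. Hence $\widetilde\rV_F$ becomes $\widetilde\rV_{F'}$. The exponents $y_2^0,\dots,y_N^0$ are those of $F'$. By \eqref{Ttilde}, each $\psi_\nu$ with $\nu_1=0$ becomes the corresponding series for $F'$. So $F$ and $F'$ have the same coefficients $c_\nu$.
\end{proof}

\begin{proposition}\label{chain}
Let $\alpha=s\delta$ with $\delta$ as in Lemma \ref{terminal}. In case {\rm(A)} let $j,j'$ be the two framing vertices. In case {\rm(D)} let $j=j'$ be the framing vertex. Then
\begin{equation}\label{chaineq}
T_j^+\rV=z^{-\delta}\,T_{j'}^-\rV .
\end{equation}
The coordinates of each point of $\Sp(F)$ split into $s$ pairs, of colors $j$ and $j'$, each with product $z^{-\delta}$.
\end{proposition}

\begin{proof}
In case (D) the reflections at the two gauge leaves fix $\delta$. By Proposition \ref{reflV} we may assume that $\theta$ is positive at both. We may then take $z_j=z_{j'}=1$. Number the gauge vertices of the chain $1,\dots,\ell$, starting from $j$.

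Apply $T_j^\pm$ in \eqref{shiftf}. By Lemma \ref{kernel}(a) it may be replaced by $T^\mp(x_1)$ acting on the first kernel. Use Lemma \ref{kernel}(c) and reindex the sum by $(n,r)\mapsto(n\mp\epsilon_r,r)$. This gives $z_1^{\mp1}T^\pm(x_1)$ acting on the factors to the right of vertex $1$. All the families involved are tame, so Lemma \ref{tame} justifies the reindexing. After $\ell$ steps we have $(z_1\cdots z_\ell)^{\mp1}T^\pm(x_\ell)$ acting on the remaining factors, where $x_0=a$ if $\ell=0$.

In case (A) one kernel remains, and Lemma \ref{kernel}(a) gives \eqref{chaineq}. In case (D) we sum over the two leaves and obtain $E_+E_-f_+f_-$. Corollary \ref{gr}(b) and Lemma \ref{integral} then give \eqref{chaineq}, since $z^\delta=(z_1\cdots z_\ell)^2z_+z_-$.

Therefore $\sum_{j(k)=j}y_k=\sum_{j(k)=j'}z^{-\delta}/y_k$ on $\Sp(F)$. All terms are monomials in the independent variables $z_i,q^{1/2},\hbar^{1/2}$, so the two lists of terms agree. In case (D) no monomial is fixed by $y\mapsto z^{-\delta}/y$, because $\delta$ has odd entries. This gives the pairs.
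\end{proof}

\subsection{Independent Hamiltonians}
The next statement will show that we have found all the equations. It uses the following theorem of Knop and Panyushev \cite{Kn,Pa}. If $M_0$ is a representation of a connected reductive group $H$, then the monoid of highest weights of $\C[M_0]$ has rank $\operatorname{rk}H-\operatorname{rk}H_*$, where $H_*$ is the generic stabilizer on $M_0\oplus M_0^*$.

\begin{proposition}\label{lower}
For each $\mathbf p\in X^{\sT}$ one can choose $N-s$ of the Hamiltonians $T_{j,r}$ so that no nonzero polynomial in them over $\Lambda$ annihilates $\rV_{\mathbf p}$.
\end{proposition}

\begin{proof}
Take $z_j=1$. We must show that the monomials in the chosen operators send $\widetilde\rV_{\mathbf p}$ to linearly independent series. It suffices to check this after a specialization.

First we let $z\to0$. Multiply each $\widetilde T_{j,r}$ by a monomial in $z$ so that its lowest order for the valuation $z^{\mathbf d}\mapsto\theta\cdot\mathbf d$ is zero, and pass to the residue field $\K$. Then $\cV$ becomes $1$, by the case $c=0$ of the estimate in Lemma \ref{tame}. In \eqref{Ttilde} only the sets $\cI$ which maximize $\sum_{k\in\cI}\theta\cdot\beta_k$ survive. Let $\bar e_{j,r}(y)$ be the sum of $\prod_{k\in\cI}y_k$ over these sets. Sort the variables of color $j$ into groups by decreasing $\theta\cdot\beta_k$. Then $\bar e_{j,r}$ is the product of the variables in the first few groups, times an elementary symmetric polynomial of the next group. So the map $(\bar e_{j,r})$ has finite fibers on the torus.

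Next we set $\hbar^{1/2}=m_h=1$, so that $t=q$. Let $\mathsf D=\prod(1-a_l/a_k)$, over $k<l$ of the same color. Now $\overline C_\cI=(\prod_{k\in\cI}p_k)(\mathsf D)/\mathsf D$ and $\varphi(t\chi)/\varphi(\chi)=1/(1-\chi)$. After conjugation by $\mathsf D$, our operators multiply $a^\nu$ by $\bar e_{j,r}(\bar yq^\nu)$ for a fixed $\bar y$, and our series is
$$
\mathsf D\,\Gamma_{\mathbf p}=\prod_{k<l}(1-a_l/a_k)^{\la\beta_k,\beta_l\ra}.
$$
It is enough to show that the exponents $\nu$ of this series contain a monoid of rank $N-s$. Indeed, the corresponding points $\bar yq^\nu$ are then dense in a translated subtorus of dimension $N-s$, on which some $N-s$ of the $\bar e_{j,r}$ are algebraically independent.

Choose simple modules of dimensions $\beta_1,\dots,\beta_N$ which are isomorphic only when this is forced by rigidity. Let $x$ be their sum. Its stabilizer $H$ has maximal torus $A$. By \eqref{slice}, $\mathcal N_x$ is the sum of a trivial module and $M_0\oplus M_0^*$, where $M_0^*$ collects the weights $a_l/a_k$ with $k<l$. The series above is the character of $\C[M_0]$ times the Weyl denominator of $H$. By the Weyl character formula, its exponents include all highest weights of $\C[M_0]$. By the slice theorem, $H_*$ is the automorphism group of a general module, which has rank $s$ by Lemma \ref{gen}. The theorem of Knop and Panyushev completes the proof.
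\end{proof}

\subsection{tRS Difference Equations}
Let $\alpha=\alpha_1+\dots+\alpha_s$ be the generic decomposition. Choose a partition $\{1,\dots,N\}=\cI_1\sqcup\dots\sqcup\cI_s$ in which $\cI_b$ has $(\alpha_b)_j$ indices of color $j$. Define
\begin{equation}\label{Sigma}
\Sigma=\Big\{y\in(\Lambda^\times)^N:\ \prod_{k\in\cI_b}y_k=z^{-\alpha_b}t^{\rho_b}\ \text{ for all } b\Big\},\qquad
\rho_b=\frac12\sum_c\sgn(c-b)\la\alpha_b,\alpha_c\ra .
\end{equation}
Thus $\rho_b=0$ if $\alpha_b$ is not rigid. For a rigid vector which occurs $d$ times, the $\rho_b$ are $\frac{d-1}2,\frac{d-3}2,\dots,\frac{1-d}2$. The set $\Sigma$ is a translated subtorus of dimension $N-s$, well defined up to $S_{\mathbf w}$.

\begin{theorem}\label{main}
Let $X$ be the Nakajima variety of any quiver, with any dimension vector, framing and generic stability condition. Let $F$ be any component of $X^{\sT}$, or any point of $X^{\sT}$. Then for $P\in\mathcal A$
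$$
P\,\rV_F=0\quad\Longleftrightarrow\quad P|_\Sigma=0 .
$$
\end{theorem}

\begin{proof}
Let $\mathfrak I\subset\mathcal A$ be the ideal of elements which vanish on $\Sigma$. It is prime, $\mathcal A/\mathfrak I$ has dimension $N-s$, and the zero set of $\mathfrak I$ is $S_{\mathbf w}\Sigma$. By Lemma \ref{expand}, the equality $\mathfrak I\,\rV_F=0$ is equivalent to $\Sp(F)\subset S_{\mathbf w}\Sigma$. We prove this by induction on $\sum\alpha_l$, for all $\theta$ and $z_j$ at once. For $\alpha=0$ there is nothing to prove.

If the support of $\alpha$ is disconnected, then $X$, $\rV$ and $\Sigma$ are products, and the induction hypothesis applies to the factors.

Suppose $\la\alpha,\e_i\ra>0$ for some $i\in I$. Then $i$ has no loops and $\alpha'$ is smaller than $\alpha$. By Lemma \ref{reflgeom} and the identity $z'^{\gamma'}=z^\gamma$, the reflection does not change $\Sigma$. By Proposition \ref{reflV} it does not change the annihilator.

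Suppose $d=\la\alpha,\e_j\ra>0$ for some $j\in J$, and take $z'$ as in Proposition \ref{stringV}. By Lemma \ref{stringgeom}, each term $\alpha_b\ne\e_j$ has $z'^{\alpha_b}=z^{\alpha_b}$, so it imposes the same equation for $\alpha-\e_j$ as for $\alpha$. The $d-1$ copies of $\e_j$ in $\alpha-\e_j$ give the coordinates $z_j^{-1}t^{(d-3)/2},\dots,z_j^{-1}t^{(1-d)/2}$. Proposition \ref{stringV} adds $z_j^{-1}t^{(d-1)/2}$, as \eqref{Sigma} requires.

In the remaining case Lemma \ref{terminal} applies. If $s=1$, we only need $\prod_ky_k^0q^{\nu_k}=z^{-\alpha}$, which follows from \eqref{Ttilde}. If $s>1$, the claim is Proposition \ref{chain}.

Hence the annihilator of $\rV_F$ contains $\mathfrak I$. By Proposition \ref{lower}, applied to a point of $F$, the quotient of $\mathcal A$ by the annihilator has dimension at least $N-s$. Since $\mathfrak I$ is prime, the two ideals are equal.
\end{proof}

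\section{tRS spectrum versus moment map}\label{S5}

\subsection{Geometric meaning of $\Sigma$}
Let $\mu_W$ be the moment map of $G_W$ on $X^{\rm aff}$. On a simple module of dimension $\alpha_b$ its total trace is $-\theta\cdot\alpha_b$. The stabilizer of such a module consists of scalars, so near this module $\mu_W$ is a submersion onto the hyperplane with that trace. By Lemma \ref{gen}, the eigenvalues $\xi_1,\dots,\xi_N$ of $\mu_W$ on $X^{\rm aff}$ are therefore dense, up to $S_{\mathbf w}$, in the affine space
$$
\sum_{k\in\cI_b}\xi_k=-\theta\cdot\alpha_b,\qquad b=1,\dots,s.
$$
So $\Sigma$ is the multiplicative version of the spectrum of the moment map, shifted by powers of $t$.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item $\rV$ is a joint eigenfunction of the tRS Hamiltonians.
\item $\rV_{\mathbf p}$ is a joint eigenfunction for one fixed point $\mathbf p$.
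\item $s=N$.
\item $X^{\rm aff}$ is $G_W$-equivariantly the product of a semisimple coadjoint orbit and a variety with trivial action.
\end{enumerate}
\end{corollary}

\begin{proof}
The first three are equivalent by Theorem \ref{main}. In case (4) the generic stabilizer has rank $N$, so $s=N$. If $s=N$, a general value of $\mu_W$ is semisimple with fixed eigenvalues. Its orbit is closed, so it is the whole image. The annihilator of the image of $d\mu_W$ at a point is the Lie algebra of the stabilizer of that point. Hence the connected centralizer of a value acts trivially on its fiber, which gives (4).
\end{proof}

\subsection{Examples}
Write $\{d\}=(t^{d/2}-t^{-d/2})/(t^{1/2}-t^{-1/2})$.

\smallskip
\noindent\textbf{Partial flags.} Take the quiver $A_{n-1}$ framed at the last vertex, and put $\mathbf v_0=0$, $\mathbf v_n=\mathbf w$. The vectors $\gamma_c=\e_c+\dots+\e_{n-1}+\e_j$, $1\le c\le n$, are obtained from $\e_j$ by reflections and are orthonormal. So the generic decomposition contains $\gamma_c$ exactly $d_c=\mathbf v_c-\mathbf v_{c-1}$ times. With $\zeta_c=z^{-\gamma_c}$, the set $\Sigma$ is the single point with coordinates
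$$
\zeta_ct^{(d_c-1)/2},\ \zeta_ct^{(d_c-3)/2},\ \dots,\ \zeta_ct^{(1-d_c)/2},\qquad c=1,\dots,n .
$$
This is the theorem of \cite{KZ}, in our normalization.

\smallskip
\noindent\textbf{Type A framed at both ends, and type D.} Take the quiver (A) with gauge part $A_{n-1}$, or the quiver (D) with gauge part $D_n$, and any $\alpha$ with $X\neq\emptyset$. Send the gauge vectors $\e_i$ to the negatives of the simple roots in $\Z^n$, send $\e_j$ to $\epsilon_1$, and in case (A) send $\e_{j'}$ to $-\epsilon_n$. This map has kernel $\Z\delta$, and \eqref{form} is the pullback of the standard form.

Let $\gamma_{\pm c}$ be the vector of framing rank one over $\pm\epsilon_c$, and let $\lambda$ be the image of $\alpha$. The generic decomposition consists of $|\lambda_c|$ copies of $\gamma_{\pm c}$, with the sign of $\lambda_c$, and $\kappa=\frac12(N-\sum|\lambda_c|)$ copies of $\delta$. A point of $\Sigma$ thus consists of fixed strings as above and $\kappa$ free pairs $(y,z^{-\delta}/y)$. The simplest of the resulting equations are
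\begin{align*}
{\rm(A)}\qquad&(T_j^+-z^{-\delta}T_{j'}^-)\,\rV=\sum_c\{\lambda_c\}\,z^{-\gamma_c}\,\rV,\\
{\rm(D)}\qquad&(T_j^+-z^{-\delta}T_j^-)\,\rV=\sum_c\{\lambda_c\}\,(z^{-\gamma_c}-z^{-\gamma_{-c}})\,\rV .
\end{align*}

\smallskip
\noindent\textbf{Instantons.} Take the Jordan quiver with $\mathbf v,\mathbf w\ge1$. If $\mathbf w\le\mathbf v$, then $s=1$, and the equation $T_{j,\mathbf w}\rV=z^{-\alpha}\rV$ generates all tRS equations. If $\mathbf w>\mathbf v$, the generic decomposition consists of $(\mathbf v,\mathbf v)$ and $\mathbf w-\mathbf v$ copies of $\e_j$. In both cases $\dim\Sigma=\min(\mathbf v,\mathbf w)-1$.

\smallskip
\noindent\textbf{Remark.} Theorem \ref{main} describes all equations for the vertex without descendants which are polynomial in the tRS Hamiltonians of the framing parameters. It does not describe the annihilator in the full algebra of difference operators. We have not treated descendant insertions or shifts of the arrow parameters $m_h$.

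\end{document}
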